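\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[letterpaper, margin=1in]{geometry}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\CT}{\mathsf{CT}^{-}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sent}{\mathsf{Sent}}
\newcommand{\Form}{\mathsf{Form}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\heading}[1]{\bigskip\begin{center}\textbf{#1}\end{center}\medskip}
\newcommand{\entry}[1]{\par\medskip\noindent\textbf{#1}~}
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}
\title{Approximate disjunctive correctness by local repair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Enayat and Visser says that a countable recursively saturated
model $\M$ of $\PA$ (Peano Arithmetic) has arbitrarily large cuts $I\prec\M$,
with $I\cong\M$, for which some full truth class on $\M$ respects every
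disjunction and every Hilbert-style proof whose length lies in $I$. Their
argument depends on formalizing in $\PA$ a conservativity proof for
compositional truth. We give a short direct proof (Theorem 3.5). The truth class
comes from the pointwise limit of a sequence of sets of sentences that begins
with the empty set. Each set is obtained from the previous one by enforcing
Tarski's clauses on the top layers of one more formula. No existence theorem for
full truth classes is assumed, so the Kotlarski-Krajewski-Lachlan theorem is
reproved along the way.
\end{abstract}

\maketitle

\heading{1.~INTRODUCTION}

A \textit{full truth class} on a model $\M$ of $\PA$ assigns truth values to all
sentences of $\M$, nonstandard ones included, in accordance with Tarski's
clauses. Kotlarski, Krajewski, and Lachlan \cite{KKL} showed that every
countable recursively saturated model of $\PA$ has one, and hence that the
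corresponding axiomatic theory $\CT[\PA]$ is conservative over $\PA$. Their
proof uses an infinitary proof system. Enayat and Visser \cite{EV} later found a
proof by compactness and elementary chains, which Schmerl \cite{Schmerl} reduced
to a statement about kernels of directed graphs. Leigh \cite{Leigh} gave a proof
by cut elimination.\medskip

Since each of Tarski's clauses looks only one level into a sentence, a full
truth class can declare a disjunction of nonstandard length true while declaring
all its disjuncts false. Ruling this out has an arithmetical price. Enayat and
Pakhomov \cite{EP} proved that $\CT[\PA]$ with \textit{disjunctive correctness}
yields $\Delta_0$-induction for the truth predicate, and therefore proves
$\Con(\PA)$ by a theorem of Wcis\l o and \L e\l yk \cite{WL}. Cie\'{s}li\'{n}ski
\cite{Cieslinski} has recently reached the same conclusion from the assumption
that all propositional tautologies are true. On the other hand, the main result
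of Enayat's paper \cite[Theorem 4.5]{Enayat}, obtained jointly with Visser,
shows that correctness for disjunctions and for proofs costs nothing if their
lengths are confined to a proper cut, however large.\medskip

Most of the work in \cite{Enayat} goes into producing a model of $\CT[\PA]$
whose elementary diagram is definable in $\M$. The elementary chain of \cite{EV}
is built inside $\PA$, with the Low Basis Theorem controlling its complexity.
Cut elimination converts the union of the chain into a consistency statement,
and the completeness theorem converts that statement into the required model.
The truth class is then moved to $\M$ by an isomorphism theorem of Kossak and
Kotlarski \cite{KK}. As noted in \cite{Enayat}, the consistency statement can
also be drawn from the arithmetization in \cite{ELW} or from \cite{Leigh}; each
of these routes again formalizes a conservativity proof. A softer argument, due
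to the referee of \cite{Enayat} and given in Remark 4.8 there, concerns models
of true arithmetic and presupposes the Kotlarski-Krajewski-Lachlan
theorem.\medskip

The proof in this paper replaces that machinery with one observation. Suppose
that a set of sentences obeys Tarski's clauses down to depth $d$ below some
formula, and that we recompute its verdicts on all sentences of a single rank.
Then it still obeys the clauses down to depth $d-1$. Fewer than $2^{r}$ ranks
occur in the top $r$ layers of a formula, so we can repair those layers of a new
formula while losing at most $2^{r}$ layers below the formulae treated earlier.
If the initial depth is a large enough nonstandard number, this can be repeated
$\omega$ times. The only results we quote for the proof are the four textbook
facts in Theorem 2.1.2, all of which are also used in \cite{Enayat}.\medskip

Several ingredients have earlier sources. From \cite{Enayat} we take the idea of
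working in an end extension that is strongly interpreted in $\M$, so that the
induction available in $\M$ yields correctness; a form of this idea is traced
there to Smory\'{n}ski. Evaluating finitely many formulae from the bottom up is
the basic step of \cite{EV}, and our count of ranks is the one behind the notion
of local finite height in \cite{Schmerl}. Constructions in $\omega$ stages that
freeze the truth values below one formula at a time appear in the work of
Abdul-Quader and \L e\l yk \cite{AL}, where each stage appeals to the main lemma
of \cite{EV} and to resplendence. What appears to be new is Lemma 3.2, together
with its iteration in Theorem 3.3.

\heading{2.~PRELIMINARIES}

This section fixes terminology and collects standard material. Proofs of the
three lemmas are included for completeness.

\heading{2.1.~Models of Arithmetic}

\entry{2.1.1.~Definition.}The language of $\PA$ is $\{+,\cdot,\mathrm{S},0\}$,
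and the logical primitives are $=$, $\lnot$, $\vee$, and $\exists$. The numeral
for $n$ is $\underline{n}$. The universes of $\M$ and $\N$ are $M$ and $N$. Let
$\M\models\PA$.

\begin{enumerate}
\item[\textbf{(a)}] A \textit{cut} of $\M$ is a nonempty initial segment without
a greatest element. It is \textit{proper} if it is not $M$. The \textit{standard
system} of $\M$ consists of the intersections with $\omega$ of the sets coded in
$\M$. Definability always allows parameters.

\item[\textbf{(b)}] A structure $\N$ is \textit{strongly interpreted} in $\M$ if
its universe and operations are $\M$-definable, and there is an $\M$-definable
satisfaction relation for $\N$ that obeys Tarski's clauses for all formulae of
$\M$. On standard formulae this relation is ordinary satisfaction, so we denote
it by $\N\models\theta(\overline{p})$ for nonstandard $\theta$ as well.
\end{enumerate}

\entry{2.1.2.~Theorem.}\textit{Let $\M\models\PA$.}

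\begin{enumerate}
\item[\textbf{(a)}] (Mostowski's Reflection Theorem; see
\cite[Theorem I.4.33]{HP} and \cite{KL}) \textit{If $\theta(x)$ is a standard
formula and $\M\models\theta(a)$, then
$\M\models\Con(\{\theta(\underline{a})\})$.}

\item[\textbf{(b)}] (Arithmetized Completeness; see \cite[Section 13.2]{Kaye})
\textit{If $U$ is a coded set of sentences and $\M\models\Con(U)$, then some
$\N$ strongly interpreted in $\M$ satisfies every member of $U$. If
$\N\models\PA$, then sending $m$ to the value of $\underline{m}$ in $\N$ is an
$\M$-definable embedding of $\M$ onto an initial segment of $\N$.}

\item[\textbf{(c)}] (Resplendence; see \cite{BS} and \cite[Chapter 15]{Kaye})
\textit{Let $\M$ be countable and recursively saturated, let $a\in M$, and let
$\Phi(x)$ be a formula with an additional predicate symbol. If some model of
$\mathrm{Th}(\M,a)$ has an expansion satisfying $\Phi(a)$, then so does $\M$.}

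\item[\textbf{(d)}] (See \cite{Kaye}) \textit{Countable recursively saturated
models of $\PA$ with the same theory and the same standard system are
isomorphic.}
\end{enumerate}

\noindent In the situation of (b) we identify $\M$ with its image, so that $\N$
is an end extension of $\M$.

\entry{2.1.3.~Lemma.}\textit{If $\M\models\PA$ is recursively saturated and
$a\in M$, then there is a model $\N$ strongly interpreted in $\M$ such that
$(\N,a)\equiv(\M,a)$.}

\entry{Proof.}Recursive saturation gives a coded set $c$ that contains a
standard formula $\theta(x)$ iff $\M\models\theta(a)$. Within $\M$, let $U_d$
consist of the sentences $\theta(\underline{a})$ such that $\theta(x)$ is a
formula in $c$ with code below $d$. For standard $d$, Theorem 2.1.2(a) applied
to the conjunction of these formulae gives $\M\models\Con(U_d)$. By overspill
this also holds for some nonstandard $d$. Apply Theorem 2.1.2(b) to that
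$U_d$.\done

The next lemma is well known (cf.~\cite{Smorynski}). It serves only to supply
the cuts mentioned in the main theorem and plays no part in the construction of
the truth class.

\entry{2.1.4.~Lemma.}\textit{If $\M\models\PA$ is countable and recursively
saturated, then every $a\in M$ belongs to a proper cut $I$ such that $I\prec\M$
and $I\cong\M$.}

\entry{Proof.}For a standard formula $\theta(\overline{u},v)$, let $g_\theta(x)$
be the least $y>x$ such that
$\forall\overline{u}\leq x\,(\exists v\,\theta\rightarrow\exists v<y\,\theta)$.
By recursive saturation there is a coded sequence $b$ with $b_0=a$ and
$b_{k+1}\geq g_\theta(b_k)$ for all $\theta$ and all $k\in\omega$. The $b_k$
with $k\in\omega$ are cofinal in a proper cut $I$, and $I\prec\M$ by the
Tarski-Vaught test. Suppose that a recursive type $p(v)$ with finitely many
parameters, all below $b_k$, is finitely satisfiable in $I$. Then
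$p(v)\cup\{v<b_{k+1}\}$ is finitely satisfiable, so it is realized in $\M$, and
hence in $I$. Thus $I$ is recursively saturated. Being a nonstandard cut, it has
the same standard system as $\M$, and Theorem 2.1.2(d) applies.\done

\heading{2.2.~Truth Classes}

In this subsection $\N$ is any model of $\PA$. Terms, formulae, substitutions,
and sequences are those of $\N$. We write $\Form^{\N}$ and $\Sent^{\N}$ for its
sets of formulae and sentences, and $t^{\circ}$ for the value of a closed term
$t$.

\entry{2.2.1.~Definition.}For $X\subseteq\Sent^{\N}$, define
$\Gamma(X)\subseteq\Sent^{\N}$ by
\[
\begin{array}{rcl}
(s=t)\in\Gamma(X) & \text{iff} & s^{\circ}=t^{\circ},\\
\lnot\sigma\in\Gamma(X) & \text{iff} & \sigma\notin X,\\
(\sigma\vee\tau)\in\Gamma(X) & \text{iff} & \sigma\in X\text{ or }\tau\in X,\\
\exists v\,\psi\in\Gamma(X) & \text{iff} &
\psi[\underline{n}/v]\in X\text{ for some }n\in N.
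\end{array}
\]
The sentences whose membership in $X$ is consulted on the right are the
\textit{components} of the sentence on the left.

\begin{enumerate}
\item[\textbf{(a)}] $X$ is \textit{compositional on} a set $D$ of sentences if
$X$ and $\Gamma(X)$ agree on $D$, that is, $X\cap D=\Gamma(X)\cap D$. It is a
\textit{full truth class} if $X=\Gamma(X)$; equivalently, if $(\N,X)\models\CT$.

\item[\textbf{(b)}] $X$ is \textit{regular} if
$\psi[s/v]\in X\Leftrightarrow\psi[t/v]\in X$ whenever $\psi$ has at most $v$
free and $s,t$ are closed terms with $s^{\circ}=t^{\circ}$.

\item[\textbf{(c)}] A \textit{closed instance} of a formula is the result of
substituting closed terms for all its free variables. A formula is
$X$\textit{-valid} if all its closed instances belong to $X$.
\end{enumerate}

\entry{2.2.2.~Definition.}We use a Hilbert calculus with finitely many schemes
and rules (see Remark 3.6). For definiteness, its axioms are the instances of
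finitely many standard propositional tautologies, together with
\[
t=t,\qquad s=t\rightarrow(\psi[s/v]\rightarrow\psi[t/v]),\qquad
\psi[t/v]\rightarrow\exists v\,\psi,
\]
where $s$ and $t$ are free for $v$ in $\psi$. Its rules are modus ponens and the
passage from $\psi\rightarrow\chi$ to $\exists v\,\psi\rightarrow\chi$ when $v$
is not free in $\chi$. For $a\in N$, a full truth class $T$ is
$a$\textit{-correct} if the following hold whenever $1\leq m\leq a$.

\begin{enumerate}
\item[\textbf{(a)}] If $\delta$ is the disjunction, in any grouping, of a coded
sequence of sentences $\langle\sigma_i:i<m\rangle$, then $\delta\in T$ iff
$\sigma_i\in T$ for some $i<m$.

\item[\textbf{(b)}] If a sentence $\sigma$ has a coded proof of $m$ lines whose
premises all belong to $T$, then $\sigma\in T$.
\end{enumerate}

\noindent Note that ``$T$ is an $a$-correct full truth class'' is expressed by a
single first order formula about $a$ in $(\N,T)$. Given a cut $I$, we say that
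$T$ is $I$\textit{-disjunctively correct} if (a) holds for all positive
$m\in I$, and \textit{strongly} $I$\textit{-deductively correct} if (b) does. In
\cite[Definition 2.2.5(g)]{Enayat} the conclusion $\sigma$ is also assumed to be
a closed instance of a formula in $I$; we will not need this restriction.

\entry{2.2.3.~Lemma.}\textbf{(a)} \textit{If $X$ is regular, then so is
$\Gamma(X)$.}

\noindent\textbf{(b)} \textit{If $T$ is a regular full truth class, then the
logical axioms are $T$-valid, and each rule preserves $T$-validity.}

\entry{Proof.}(a) Let $s^{\circ}=t^{\circ}$, and let $v$ be the only free
variable of $\psi$. If $\psi$ is atomic, the corresponding sides of the
equations $\psi[s/v]$ and $\psi[t/v]$ have equal values. Otherwise their
components correspond in pairs $\chi[s/v]$, $\chi[t/v]$, and $X$ does not
distinguish the members of a pair.\medskip

(b) The clauses for $\lnot$, $\vee$, and $=$ take care of the propositional
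axioms and of $t=t$. A closed instance of one of the other two schemes is a
sentence of the same form in which $s$ and $t$ are closed. For the equality
scheme it belongs to $T$ by regularity. For the quantifier scheme, use
regularity to replace $t$ by the numeral for $t^{\circ}$.

Suppose $\psi$ and $\psi\rightarrow\chi$ are $T$-valid, and let $\chi'$ be a
closed instance of $\chi$. Substituting $0$ for any further free variables of
$\psi$, we get a closed instance $\psi'\rightarrow\chi'$ of
$\psi\rightarrow\chi$. Both it and $\psi'$ are in $T$, so $\chi'\in T$. Finally,
suppose $\psi\rightarrow\chi$ is $T$-valid and $v$ is not free in $\chi$, and
let $\exists v\,\psi'\rightarrow\chi'$ be a closed instance of
$\exists v\,\psi\rightarrow\chi$. If $\exists v\,\psi'\in T$, then
$\psi'[\underline{n}/v]\in T$ for some $n$. Since
$\psi'[\underline{n}/v]\rightarrow\chi'$ is a closed instance of
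$\psi\rightarrow\chi$, we get $\chi'\in T$.\done

\heading{3.~THE CONSTRUCTION}

In 3.1--3.4, $\M$ is a countable nonstandard model of $\PA$, and $\N\models\PA$
is strongly interpreted in $\M$. Thus $\N$ is a countable end extension of $\M$.
We build a truth class on $\N$, and return to $\M$ in Theorem 3.5. Anything
first order definable over $\N$ from $\M$-definable relations is itself
$\M$-definable, so \textit{properties of this kind can be proved by induction
along $M$}.

\entry{3.1.~Definition.}A set $X\subseteq\Sent^{\N}$ is \textit{internal} if
$X=\{\sigma:\N\models\theta(\sigma,\overline{p})\}$ for some formula $\theta$ of
$\M$, possibly nonstandard, and finitely many parameters $\overline{p}$ from
$N$. Internal sets are $\M$-definable.\medskip

The \textit{rank} $|\varphi|$ of $\varphi\in\Form^{\N}$ is the number of
occurrences of $\lnot$, $\vee$, and $\exists$ in $\varphi$. Substitution of
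terms preserves rank, and the components of a sentence have smaller rank than
the sentence. For $r\in N$, let $D(\varphi,r)$ be the set of closed instances of
those subformulae that occur at depth less than $r$ in $\varphi$, where
$\varphi$ itself is at depth $0$. Reasoning in $\N$, we have:\medskip

\noindent(D1) Every component of a member of $D(\varphi,r)$ belongs to
$D(\varphi,r+1)$.\smallskip

\noindent(D2) Fewer than $2^{r}$ ranks occur in $D(\varphi,r)$, because the
syntactic tree of $\varphi$ has fewer than $2^{r}$ nodes at depth less than $r$.

\entry{3.2.~Repair Lemma.}\textit{Let $X$ be regular and internal,
$\varphi\in\Form^{\N}$, and $r\in M$. There is a regular internal $Y$ such
that:}

\begin{enumerate}
\item[\textbf{(a)}] \textit{$Y$ is compositional on $D(\varphi,r)$.}

\item[\textbf{(b)}] \textit{For every $\psi\in\Form^{\N}$, if $X$ is
compositional on $D(\psi,r+2^{r})$, then $Y$ is compositional on $D(\psi,r)$ and
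agrees with $X$ there.}
\end{enumerate}

\entry{Proof.}Let $h\in N$ code the list $h_0<\dots<h_{m-1}$ of the ranks that
occur in $D(\varphi,r)$. By (D2) we have $m<2^{r}$, so $m\in M$. We recompute
these ranks in increasing order. Put $X_0=X$, and for $i<m$ put
\[
X_{i+1}=\{\sigma\in\Gamma(X_i):|\sigma|=h_i\}\ \cup\
\{\sigma\in X_i:|\sigma|\neq h_i\}.\tag{$*$}
\]
Although $m$ may be nonstandard, this recursion makes sense because $\M$ can
perform it on defining formulae. Let $\theta_0$ define $X$, and obtain
$\theta_{i+1}$ by inserting $\theta_i$ and $\underline{i}$ into the fixed
formula that expresses the right side of $(*)$, renaming bound variables as
needed. This is a primitive recursion in $\M$, and the only parameters involved
are $h$ and those of $\theta_0$. Let $X_i$ be the set defined by $\theta_i$ in
$\N$. Then $(*)$ holds, each $X_i$ is internal, and the relation $\sigma\in X_i$
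between $\sigma$ and $i$ is $\M$-definable. We may therefore argue by induction
on $i\leq m$.

Let $Y=X_m$. Each $X_i$ is regular, by induction, using Lemma 2.2.3(a) and the
fact that substitution preserves rank. Observe also that, by $(*)$,
\[
X_{i+1},\ X_i,\text{ and }\Gamma(X_i)\text{ agree wherever }X_i
\text{ is compositional.}\tag{$**$}
\]

(a) We show that $X_i$ is compositional on the sentences of rank $h_j$ for all
$j<i$. Assume this for $i$. By $(*)$ and $(**)$, $X_{i+1}$ agrees with
$\Gamma(X_i)$ at the ranks $h_0,\dots,h_i$. Since $X_i$ and $X_{i+1}$ agree
below rank $h_i$, the sets $\Gamma(X_i)$ and $\Gamma(X_{i+1})$ agree at all
ranks $\leq h_i$. This gives the claim for $i+1$.\medskip

(b) Let $d=r+2^{r}$. We show that $X_i$ is compositional on $D(\psi,d-i)$ and
agrees with $X$ there. For $i=0$ this is the hypothesis. Assume it for $i$. By
$(**)$, the sets $X_{i+1}$, $X_i$, $\Gamma(X_i)$, and $X$ all agree on
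$D(\psi,d-i)$. Hence, by (D1), $\Gamma(X_{i+1})$ agrees with $\Gamma(X_i)$ on
$D(\psi,d-i-1)$. This gives the claim for $i+1$. Since $d-m\geq r$, the case
$i=m$ yields (b).\done

\entry{3.3.~Theorem.}\textit{Let $2\leq a\in M$. There is a regular full truth
class $T$ on $\N$ such that, for every $\varphi\in\Form^{\N}$, some internal set
agrees with $T$ on $D(\varphi,a)$.}

\entry{Proof.}Within $\M$, iterate the map $x\mapsto x+2^{x}$ a nonstandard
number of times, starting from $a$. Reading the values backwards, we obtain
elements $r_0>r_1>r_2>\dots>a$ of $M$ with
\[
r_{k-1}=r_k+2^{r_k}\qquad(1\leq k<\omega).
\]
Enumerate $\Form^{\N}$ externally as $\varphi_1,\varphi_2,\dots$. Let
$T_0=\varnothing$, which is regular and internal, and let $T_k$ be the result of
applying Lemma 3.2 to $T_{k-1}$, $\varphi_k$, and $r_k$. By ordinary induction
on $k\in\omega$, for all $j$ with $1\leq j\leq k$,
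\[
T_k\text{ is compositional on }D(\varphi_j,r_k)\text{ and agrees with }T_j
\text{ there.}
\]
Indeed, part (a) of the lemma covers $j=k$, and part (b) covers $j<k$. Let
\[
T=\{\sigma:\sigma\in T_k\text{ for all sufficiently large }k\in\omega\}.
\]
Every $r_k$ exceeds $a$, so $T$ agrees with the internal set $T_j$ on
$D(\varphi_j,a)$. All closed instances of $\varphi_j$ lie in $D(\varphi_j,a)$,
and so do their components, because $a\geq2$. Thus $T$ inherits from $T_j$ both
regularity and compositionality for the closed instances of $\varphi_j$. As $j$
is arbitrary, $T$ is a regular full truth class.\done

\entry{3.4.~Corollary.}\textit{The truth class $T$ of Theorem 3.3 is
$a$-correct.}

\entry{Proof.}Let $\delta$ be a disjunction of $m\leq a$ sentences. Its grouping
is a binary tree coded in $\N$, with the disjuncts at its $m$ leaves and
$\delta$ at its root. Every node has depth less than $m$, so the sentences at
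the nodes lie in $D(\delta,a)$. Since $T\cap D(\delta,a)$ is $\M$-definable, we
can prove the following by induction on $k\leq m$: for every node whose subtree
has at most $k$ leaves, the sentence at that node is in $T$ iff the sentence at
one of those leaves is in $T$. The case $k=1$ is trivial, and the inductive step
is the clause for $\vee$. The case $k=m$ gives 2.2.2(a).\medskip

Next let $\langle\psi_i:i<m\rangle$, where $m\leq a$, be a proof in $\N$ from
premises in $T$. Let $\varphi$ be the formula $\psi_0\vee\dots\vee\psi_{m-1}$.
Every closed instance of every $\psi_i$ lies in $D(\varphi,a)$, so ``$\psi_i$ is
$T$-valid'' is an $\M$-definable property of $i$. The premises are $T$-valid, so
by Lemma 2.2.3(b) there is no least $i<m$ for which this property fails. Hence
all lines are $T$-valid, which gives 2.2.2(b).\done

The theorem of Enayat and Visser \cite[Theorem 4.5]{Enayat} now follows.

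\entry{3.5.~Theorem.}\textit{Every countable recursively saturated model $\M$ of
$\PA$ has arbitrarily large proper cuts $I$ with $I\prec\M$ and $I\cong\M$. For
each of them, and indeed for every proper cut $I$, some full truth class on $\M$
is both $I$-disjunctively correct and strongly $I$-deductively correct.}

\entry{Proof.}The first assertion is Lemma 2.1.4. Given a proper cut $I$, choose
$a\in M\setminus I$. By Lemma 2.1.3 there is an $\N$ strongly interpreted in
$\M$ with $(\N,a)\equiv(\M,a)$. By Theorem 3.3 and Corollary 3.4, $\N$ has an
$a$-correct full truth class. By resplendence (Theorem 2.1.2(c)), so does $\M$.
Since every element of $I$ is below $a$, this truth class is as required.\done

\entry{3.6.~Remark.}The calculus enters the proof only through Lemma 2.2.3(b).
The theorem therefore holds for any arithmetically defined calculus that
satisfies that lemma, such as the usual variants with a generalization rule.
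Some restriction on the calculus is necessary. If every tautology in the sense
of $\M$ were admitted as a one-line axiom, then a tautological sentence
$\tau\notin T$ would give the three-line proof
\[
\lnot\tau,\qquad\lnot\tau\rightarrow0=\mathrm{S}0,\qquad0=\mathrm{S}0
\]
from $T$. Closure under three-line proofs would thus put all tautological
sentences in $T$, which by \cite{Cieslinski} is impossible when
$\M\models\lnot\Con(\PA)$.

\entry{3.7.~Remark.}By \cite{EP}, the cut $I=M$ cannot in general be allowed in
Theorem 3.5. In our proof the bound on $I$ is used to choose the depths $r_k$,
which must decrease at every stage and still remain above $I$.

\begin{thebibliography}{99}

\bibitem{AL} A.~Abdul-Quader and M.~\L e\l yk, \textit{Pathologies in
satisfaction classes}, arXiv:2303.18069.

\bibitem{BS} J.~Barwise and J.~Schlipf, \textit{An introduction to recursively
saturated and resplendent models}, J.~Symbolic Logic 41 (1976), 531--536.

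\bibitem{Cieslinski} C.~Cie\'{s}li\'{n}ski, \textit{Nonconservativity of
$CT^{-}+PS$ over $PA$}, arXiv:2612.11590.

\bibitem{Enayat} A.~Enayat, \textit{Satisfaction classes with approximate
disjunctive correctness}, Review of Symbolic Logic. We cite the corrected and
strengthened version, arXiv:2308.07463.

\bibitem{ELW} A.~Enayat, M.~\L e\l yk, and B.~Wcis\l o, \textit{Truth and
feasible reducibility}, J.~Symbolic Logic 85 (2020), 367--421.

\bibitem{EP} A.~Enayat and F.~Pakhomov, \textit{Truth, disjunction, and
induction}, Arch.~Math.~Logic 58 (2019), 753--766.

\bibitem{EV} A.~Enayat and A.~Visser, \textit{New constructions of satisfaction
classes}, in Unifying the Philosophy of Truth, Springer, 2015, 321--335.

\bibitem{HP} P.~H\'{a}jek and P.~Pudl\'{a}k, \textit{Metamathematics of
First-Order Arithmetic}, Springer, 1993.

\bibitem{Kaye} R.~Kaye, \textit{Models of Peano Arithmetic}, Oxford University
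Press, 1991.

\bibitem{KK} R.~Kossak and H.~Kotlarski, \textit{Results on automorphisms of
recursively saturated models of PA}, Fund.~Math. 129 (1988), 9--15.

\bibitem{KKL} H.~Kotlarski, S.~Krajewski, and A.~H.~Lachlan,
\textit{Construction of satisfaction classes for nonstandard models},
Canad.~Math.~Bull. 24 (1981), 283--293.

\bibitem{KL} G.~Kreisel and A.~L\'{e}vy, \textit{Reflection principles and their
use for establishing the complexity of axiomatic systems}, Z.~Math.~Logik
Grundlagen Math. 14 (1968), 97--142.

\bibitem{Leigh} G.~E.~Leigh, \textit{Conservativity for theories of
compositional truth via cut elimination}, J.~Symbolic Logic 80 (2015), 845--865.

\bibitem{Schmerl} J.~H.~Schmerl, \textit{Kernels, truth and satisfaction},
arXiv:1807.11832.

\bibitem{Smorynski} C.~Smory\'{n}ski, \textit{Elementary extensions of
recursively saturated models of arithmetic}, Notre Dame J.~Formal Logic 22
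(1981), 193--203.

\bibitem{WL} B.~Wcis\l o and M.~\L e\l yk, \textit{Notes on bounded induction
for the compositional truth predicate}, Review of Symbolic Logic 10 (2017),
455--480.

\end{thebibliography}

\end{document}
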